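\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Absolute Rashba and Dresselhaus Spin-Splittings\\
from the Phase of a Spin Photocurrent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Rashba and Dresselhaus coefficients $\alpha$ and $\beta$ of a
quantum well, and not only their ratio, are shown theoretically to
follow from two phase shifts of a photocurrent. Spins precessing in an
in-plane field $B$ drive a current at the Larmor frequency. A weak
in-plane gradient $B'$ delays this current by an angle $\varphi$ with
$\tan\varphi=\hbar^2B'/[2m(\alpha\mp\beta)B]$, times a ratio of $g$
factors. To first order in the spin-orbit coupling and the gradient, we
prove this for arbitrary spin-independent disorder, interactions and
sample geometry. In the diffusive regime a corresponding law holds for
any anisotropic spin relaxation. Neither the spin density nor any
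relaxation time has to be known. Terms cubic in the wavevector leave
$\alpha$ unchanged and enter $\beta$ with a weight fixed by the
thermopower.
\end{abstract}

\maketitle

Electrical control of spins in a two-dimensional electron gas, as in
the spin transistor~\cite{Datta}, rests on two couplings. The Rashba
term, of strength $\alpha$, comes from the asymmetry of the
structure~\cite{Rashba}. The Dresselhaus term, of strength $\beta$,
comes from that of the crystal and its interfaces~\cite{DK}. Their
ratio tells how close a quantum well (QW) is to supporting a persistent
spin helix~\cite{PSH}. Their magnitudes set the distance over which a
spin turns, and hence the length of a device.

Ganichev \textit{et al.}~\cite{Ganichev} obtained $\alpha/\beta$ from
the angular dependence of the steady spin-galvanic current. This method
and its extensions~\cite{Giglberger,Review} give no magnitudes, because
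the current contains an unknown kinetic factor. The spin-galvanic
version also needs a model of spin relaxation. In
Ref.~\cite{Giglberger} the same ratio of currents is equated to
$(\alpha-\beta)/(\alpha+\beta)$ for the Elliott-Yafet mechanism and to
the cube of this quantity for the D'yakonov-Perel' mechanism. Absolute
values have come from other techniques. These require fits of the
quantum magnetoconductance~\cite{WL}, a spectrally resolved spin
splitting~\cite{Raman}, a known drift velocity~\cite{Meier}, or optical
resolution of the spin helix~\cite{Helix}.

Here we show that a photocurrent can give $\alpha$ and $\beta$
separately, in absolute units and with no kinetic input. The idea is to
compare the spin-orbit force on a precessing spin with the known
Stern-Gerlach force of a field gradient. The two forces act on the same
electrons through the same response function, a quarter of a period
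apart. Their ratio therefore appears as a phase, from which the
response function drops out.

We first fix the notation. For a zinc-blende QW with $z\parallel[001]$
we take $x\parallel[1\bar10]$ and $y\parallel[110]$. In these axes the
spin-orbit Hamiltonian of Ref.~\cite{Ganichev} is
\begin{align}
H_{SO}&=(\alpha+\beta)\sigma_xk_y-(\alpha-\beta)\sigma_yk_x
\nonumber\\
&=\hbar\sum_{i=x,y}v_i\,\bm Q_i\cdot\bm s ,
\label{so}
\end{align}
where $\bm s=\bm\sigma/2$, $\bm v=\hbar\bm k/m$, and
\begin{equation}
\bm Q_x=-q_-\hat{\bm y},\quad \bm Q_y=q_+\hat{\bm x},\quad
q_\pm=\frac{2m}{\hbar^2}(\alpha\pm\beta).
\end{equation}
The QW is placed in a uniform field plus a weak quadrupole field,
$\bm B=(B+B'y,\,B'x,\,0)$. This field is free of curl and divergence.
It has no normal component and so exerts no in-plane Lorentz force. The
Zeeman energy is $\hbar\bm\Omega(\bm r)\cdot\bm s$ with
\begin{equation}
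\bm\Omega(\bm r)=(\Omega+\kappa'y,\ \kappa x,\ 0).
\end{equation}
Here $\hbar\Omega=g_x\mu_BB$, $\hbar\kappa=g_y\mu_BB'$ and
$\hbar\kappa'=g_x\mu_BB'$. We choose the polarity of $B$ so that
$\Omega>0$.

A short circularly polarized pulse orients spins along $z$ in a spot
around $\bm r=0$, away from the contacts. The current $I(t)$ along $x$
is recorded. It contains a part $I_L$ that follows the Larmor
precession. Our main result is that, to first order in $\alpha$,
$\beta$ and $B'$,
\begin{equation}
I_L(t)={\rm Re}\left[(q_-\Omega-i\kappa)\,\Phi(t)\right],
\label{main}
\end{equation}
where $\Phi$ does not depend on $\alpha$, $\beta$ or $B'$. All
properties of the scattering, the excitation and the circuit are
contained in $\Phi$, which oscillates as $e^{i\Omega t}$. The gradient
thus delays the oscillation by an angle $\varphi_-$ with
$\tan\varphi_-=\kappa/(q_-\Omega)$. Reversing the gradient moves the
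trace by $2\varphi_-$, whatever the phase of $\Phi$.

Turning the fields and the current direction by $90^\circ$ about $z$
replaces $q_-$ by $q_+$ and gives a second angle $\varphi_+$. Hence
\begin{equation}
\alpha\pm\beta=\frac{\hbar^2}{2m}\,
\frac{g_\perp B'}{g_\parallel B}\,\cot\varphi_\pm ,
\label{ab}
\end{equation}
where $g_\parallel$ and $g_\perp$ are the in-plane $g$ factors along
and across the uniform field. Their magnitudes follow from the two
Larmor frequencies. The only further inputs are the band mass and the
signs of the $g$ factors.

To prove Eq.~(\ref{main}) we write the many-electron Hamiltonian as
\begin{align}
H&=H_0+\hbar\Omega\sum_n s_{nx}+V,\nonumber\\
V&=\hbar\sum_{n,i}\left(v_{ni}\bm Q_i+r_{ni}\,\partial_i\bm\Omega\right)
\cdot\bm s_n ,
\label{H}
\end{align}
where $n$ labels the electrons. The spin-independent part $H_0$
contains the kinetic energy, the Hamiltonian of the environment, and
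any terms that involve the electrons only through their coordinates.
This covers a fixed configuration of impurities, edges and gates, the
Coulomb interaction, phonons, and the electrostatic coupling to a
circuit. None of these is assumed weak or isotropic. We use only that
$H_0$ commutes with the spins and that
$(i/\hbar)[H_0,\bm r_n]=\bm v_n$.

The current is $I=d\langle O\rangle/dt$, where $O$ is the charge beyond
a cross section of the sample or on an electrode. Defined in this way,
it includes the spin-dependent part of the velocity. The operator $O$
commutes with all electron coordinates and spins. The state at $t=0$,
after the pulse, is arbitrary.

We pass to the interaction picture with respect to $V$. There
$\dot{\bm r}_n=\bm v_n$ and
$\dot{\bm s}_n=\Omega\hat{\bm x}\times\bm s_n$. Introduce
\begin{equation}
\bm d_i=\sum_n r_{ni}\bm s_n,\qquad W=\sum_i\bm Q_i\cdot\bm d_i .
\end{equation}
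Differentiation gives
\begin{equation}
\dot W=\sum_{n,i}v_{ni}\bm Q_i\cdot\bm s_n
+\sum_i(\bm Q_i\times\Omega\hat{\bm x})\cdot\bm d_i ,
\end{equation}
and therefore
\begin{equation}
\frac V\hbar=\dot W+\sum_i\bm F_i\cdot\bm d_i,\quad
\bm F_i=\partial_i\bm\Omega+\Omega\hat{\bm x}\times\bm Q_i .
\label{F}
\end{equation}
In our geometry $\bm F_x=\kappa\hat{\bm y}-q_-\Omega\hat{\bm z}$ and
$\bm F_y=\kappa'\hat{\bm x}$.

The first-order change of $\langle O\rangle$ is
$(i/\hbar)\int_0^t dt'\langle[V(t'),O(t)]\rangle$, with the average
taken in the initial state. The term $\dot W$ can be integrated, and
its upper limit drops out because $[W(t),O(t)]=0$. This step does not
require $W$ to be small, so the sample may be much longer than
$1/q_\pm$. The mean charge becomes
\begin{align}
&\langle O(t)\rangle-i\langle[W(0),O(t)]\rangle\nonumber\\
&+i\kappa'\int_0^t dt'\,
\langle[\hat{\bm x}\cdot\bm d_y(t'),O(t)]\rangle\nonumber\\
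&+i\int_0^t dt'\,\langle[\bm F_x\cdot\bm d_x(t'),O(t)]\rangle .
\label{kubo}
\end{align}
The uniform Zeeman term commutes with $H_0$, $O$ and
$\hat{\bm x}\cdot\bm d_y$. The time dependence of the first two lines
is thus generated by $H_0$ alone. They form a background with no spin
precession in it, even if the initial state depends on the fields and
on $\alpha$ and $\beta$. The time derivative of the last line is $I_L$.

Now put $A=\sum_nx_n(s_{nz}-is_{ny})$. Then
\begin{equation}
\bm F_x\cdot\bm d_x=-\tfrac12(q_-\Omega-i\kappa)A+{\rm h.c.}
\end{equation}
Moreover $A(t)=e^{i\Omega t}A_0(t)$, where $A_0(t)$ evolves with $H_0$
alone. Since $[A(t),O(t)]=0$, differentiating the last line of
Eq.~(\ref{kubo}) yields Eq.~(\ref{main}) with
\begin{align}
\Phi(t)&=\int_0^t dt'\,e^{i\Omega t'}K(t,t'),\nonumber\\
K(t,t')&=-i\langle[A_0(t'),\dot O(t)]\rangle .
\label{Phi}
\end{align}
To this order $K$ is evaluated at $V=0$, which completes the proof.

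The kernel $K$ is the response of the current to a spin-dependent
force, and it never has to be calculated. The phase is well defined
when $K$ decays with $t-t'$ and otherwise changes little in a Larmor
period. Then $\Phi$ equals $e^{i\Omega t}$ times a slowly varying
amplitude. As a check, take free electrons with total spin $M_0$ along
$z$ and $O=e\sum_nx_n/L$, where $e<0$ is the electron charge. Then
$K=e\hbar M_0/(mL)$, and for $\kappa=0$ we find
$I_L=2e(\alpha-\beta)M_0\sin(\Omega t)/(\hbar L)$, the known ballistic
result~\cite{Stepanov}.

Spin relaxation is of higher order in the coupling, so
Eq.~(\ref{main}) applies at times shorter than the spin lifetime
$\tau_s$. To include relaxation we turn to the diffusive regime,
$\tau\ll\tau_s$ and $\Omega\tau\ll1$, where $\tau$ is the longest
orbital relaxation time. A small spin density $\bm S$ then obeys the
standard equation~\cite{Diffusion}
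\begin{equation}
\partial_t\bm S=\bm\Omega(\bm r)\times\bm S-\hat\Gamma\bm S
+\sum_iD_i\left(\partial_i^2\bm S-2\bm Q_i\times\partial_i\bm S\right).
\label{diff}
\end{equation}
We leave the diffusion constants $D_i$ and the rates
$\hat\Gamma={\rm diag}(\Gamma_x,\Gamma_y,\Gamma_z)$ arbitrary, so that
any mixture of relaxation mechanisms is allowed. Up to total spatial
derivatives the current density is
\begin{equation}
j_x=\lambda\left[q_-(\Omega+\kappa'y)S_z-\kappa S_y\right]+\Lambda S_y .
\label{j}
\end{equation}
The bracket is $-\bm F_x\cdot\bm S$, taken with the local Larmor
frequency. By Eq.~(\ref{main}) its two terms share one unknown
coefficient $\lambda$. The last term is the spin-galvanic current
caused by relaxation, in the most general form permitted by $C_{2v}$
symmetry. We assume no relation between $\Lambda$ and $\alpha$,
$\beta$. For a uniform bar the measured signal is proportional to
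$J=\int j_x\,d^2r$.

Let $\bm M=\int\bm S\,d^2r$ and $\bm Y=\int y\bm S\,d^2r$. Integrating
the $y$ component of Eq.~(\ref{diff}) gives
\begin{equation}
\dot M_y=-\Omega M_z-\kappa'Y_z-\Gamma_yM_y ,
\label{My}
\end{equation}
so that
\begin{equation}
J=-\lambda q_-(\dot M_y+\Gamma_yM_y)+(\Lambda-\lambda\kappa)M_y .
\label{J}
\end{equation}
At $t=0$ let the packet be polarized along $z$, with total spin $M_0$
and centroid at the origin. The vector products in Eq.~(\ref{diff})
then have no $z$ component. Hence $\dot M_z=-\Gamma_zM_0$ and
$Y_z=\dot Y_z=0$ at this instant. Equation~(\ref{My}) gives
$\dot M_y=-\Omega M_0$ and
$\ddot M_y=(\Gamma_y+\Gamma_z)\Omega M_0$. From Eq.~(\ref{J}) we get
$J(0)=\lambda q_-\Omega M_0$ and, for $q_-\neq0$,
\begin{equation}
R\equiv\frac{\dot J(0)}{J(0)}
=\frac{\kappa}{q_-}-\Gamma_z-\frac{\Lambda}{\lambda q_-}.
\end{equation}
Every unknown coefficient disappears on reversing the gradient:
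\begin{equation}
R(B')-R(-B')=\frac{2\kappa}{q_-}
=\frac{\hbar g_y\mu_BB'}{m(\alpha-\beta)} .
\label{slope}
\end{equation}
This is an exact consequence of Eqs.~(\ref{diff}) and (\ref{j}). It
holds for any $\Omega\tau_s$, any gradient and any spot profile. The
rotated geometry gives $\alpha+\beta$ in the same way. Values at $t=0$
are understood as extrapolations from $t\gg\tau$. For a trace
$e^{-\Gamma t}\cos(\omega t-\varphi)$ one has
$R=\omega\tan\varphi-\Gamma$, so Eq.~(\ref{slope}) reduces to
Eq.~(\ref{ab}) when relaxation is absent.

In practice one would keep only the oscillating part of $J$, in order
to reject the background. To find the resulting error we solve the
moment equations to first order in $B'$. With $P=\int xS_x\,d^2r$ they
consist of Eq.~(\ref{My}) and
\begin{align}
\dot M_z&=\Omega M_y-\Gamma_zM_z-\kappa P+\kappa'Y_y,\nonumber\\
\dot P&=-\Gamma_xP-2D_xq_-M_z,\\
\dot{\bm Y}&=\Omega\hat{\bm x}\times\bm Y-\hat\Gamma\bm Y
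+2D_yq_+\hat{\bm x}\times\bm M .\nonumber
\end{align}
The last two equations are needed only at $B'=0$. The last one gives
$\bm Y=2D_yq_+\partial_\Omega\bm M$, which changes $\bm M$ by
$D_yq_+\kappa'\partial_\Omega^2\bm M$. With
$\Delta(p)=(p+\Gamma_y)(p+\Gamma_z)+\Omega^2$, the Laplace transform of
$M_y$ obeys
\begin{align}
-\frac{M_y(p)}{M_0}={}&
\left(1+D_yq_+\kappa'\partial_\Omega^2\right)\frac\Omega\Delta
\nonumber\\
&+\frac{2D_xq_-\kappa\,\Omega\,(p+\Gamma_y)}{(p+\Gamma_x)\Delta^2}.
\label{laplace}
\end{align}
When the precession is resolved, only the pole at $p=-\Gamma_x$ does
not oscillate. By Eq.~(\ref{J}) it contributes $aJ(0)e^{-\Gamma_xt}$ to
the signal, where
\begin{equation}
a=\frac{2D_xq_-\kappa\,\delta\,[\delta-\Lambda/(\lambda q_-)]}
{\Delta(-\Gamma_x)^2},\quad \delta=\Gamma_y-\Gamma_x .
\end{equation}
Discarding this term changes $R$ by $a(R+\Gamma_x)$. If $\Gamma_i$,
$D_xq_-^2$ and $\Lambda/(\lambda q_-)$ are at most of order $1/\tau_s$,
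the relative error in Eq.~(\ref{slope}) is of order
$(\Omega\tau_s)^{-4}$.

The same solution shows why steady excitation requires a model. Setting
$p=0$ and $B'=0$ gives
$J\propto\Omega(\lambda q_-\Gamma_y-\Lambda)/\Delta(0)$. In this
expression $q_-$ cannot be disentangled from $\Gamma_y$ and $\Lambda$.

The ingredients of the method have precedents. Currents accompanying
spin precession and relaxation were predicted by Ivchenko,
Lyanda-Geller and Pikus~\cite{ILP}. The closest work is that of
Stepanov \textit{et al.}~\cite{Stepanov}, who detected the Larmor
current in strained InGaAs. Its amplitude contains the spin density and
the scattering time, and they measured the coupling constants
separately by Faraday rotation. Stern-Gerlach currents of conduction
electrons were treated in Ref.~\cite{SG}. The operator $W$ generates
the transformation of Aleiner and Fal'ko~\cite{AF}. The vector
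$\bm F_i$ is known as the SU(2) electric field~\cite{SU2} and, in
ferromagnets, as the chiral derivative~\cite{Kim}. For one electron in
a quantum dot, Huang and Hu~\cite{Huang} noted that the ratio of the
gradient-induced and intrinsic spin-photon couplings is independent of
the dot parameters. What we add is the phase law~(\ref{ab}) for an
interacting, disordered gas, its relaxation-independent
form~(\ref{slope}), and their use to determine $\alpha$ and $\beta$.

For an estimate we take $|g|=0.62$ and $\tau_s=2$~ns from
Ref.~\cite{Stepanov}, and assume $m=0.065m_0$ and
$\alpha-\beta=1$~meV\,\AA. Then $q_-=0.17~\mu{\rm m}^{-1}$. Miniature
permanent quadrupoles reach $B'=500$~T/m~\cite{Quad}, and a quarter
turn of the magnet reverses $B'$. At $|B|=0.2$~T the reversal shifts
the oscillation by $1.7^\circ$, or 2.7~ps. Here
$\Omega\tau_s\approx22$, so the error from discarding the
non-oscillating term is negligible.

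It remains to include the Dresselhaus term cubic in $\bm k$, with bulk
constant $\gamma$. It replaces $\beta$ in Eq.~(\ref{so}) by
$\beta-\gamma k^2/4$ and adds a third angular
harmonic~\cite{Ganichev}. Thus $q_\pm$ become linear functions of the
kinetic energy $\varepsilon$, and we must find the energy
$\varepsilon_*$ at which they are measured. We use the Boltzmann
equation for an isotropic gas with $\Omega\tau\ll1$, and neglect the
equilibrium spin polarization.

The initial state is then symmetric under spin rotations about $z$.
Only the projection $s=\pm1/2$ on the precessing polarization axis
contributes at first order, and $s_y$ may be replaced by
$-s\sin\Omega t$. The gradient exerts the force
$\hbar s\kappa\sin\Omega t$ along $x$. The spin-orbit term changes the
dispersion by $\delta\varepsilon=\hbar s\,q_-(\varepsilon)v_x\sin\Omega t$
plus a third harmonic, which drives no current in an isotropic gas. We
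write the distribution as $f_s(\varepsilon+\delta\varepsilon)+\delta f_s$,
where $f_s$ is the Fermi function of the spin subband. The first part
carries no current and annuls the collision integral. The second obeys
\begin{align}
(\partial_t-{\rm St})\,\delta f_s=-\hbar s\,v_xf_s'(\varepsilon)
\big[&q_-(\varepsilon)\,\Omega\cos\Omega t\nonumber\\
&+\kappa\sin\Omega t\big],
\label{boltz}
\end{align}
where St is the linearized collision operator.

Consider first a weakly polarized degenerate gas with elastic
scattering and conductivity $\sigma(\varepsilon)$. Summing over $s$
gives a current proportional to
$(\sigma q_-)'\Omega\cos\Omega t+\sigma'\kappa\sin\Omega t$, with the
derivatives taken at the Fermi energy $E_F$. Hence
$\varepsilon_*=E_F+\sigma/\sigma'$. The Mott formula~\cite{Mott},
$\mathcal S=(\pi^2k_B^2T/3e)\,\sigma'/\sigma$, expresses this through
the diffusion thermopower $\mathcal S$.

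In a nondegenerate gas both $f_s$ are proportional to the same
Maxwellian. If exchange scattering is neglected, the sum of
Eqs.~(\ref{boltz}) over $s$ is the kinetic equation of the unpolarized
gas, with arbitrary impurity, phonon and Coulomb collisions. A constant
force drives it as an electric field does. A force proportional to
$\varepsilon-\zeta$, where $\zeta$ is the chemical potential, drives it
as a temperature gradient does. The ratio of the second response to the
first is $eT\mathcal S$, by the definition of $\mathcal S$. The two
cases give
\begin{equation}
\varepsilon_*=
\begin{cases}
E_F+\pi^2k_B^2T/(3e\mathcal S), & \text{degenerate},\\
\zeta+eT\mathcal S, & \text{nondegenerate}.
\end{cases}
\end{equation}

Since $q_++q_-$ is independent of energy, Eq.~(\ref{ab}) returns
$\alpha$ unchanged. For the Dresselhaus coefficient it returns
\begin{equation}
\beta_*=\beta-\frac{\gamma m\,\varepsilon_*}{2\hbar^2}.
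\end{equation}
For short-range scattering in a degenerate gas $\varepsilon_*=2E_F$.
The cubic correction is then twice the value $\gamma k_F^2/4$ used for
steady photocurrents~\cite{Review}. The same doubling is known for
drift-induced spin precession~\cite{Altmann}. Measurements at two
values of $\varepsilon_*$ with the same confinement separate $\beta$
from $\gamma$ without a model of the scatterers.

The method has not been tested experimentally, and it has limits. The
spin dynamics must be resolved in time, so for picosecond lifetimes the
steady-state ratio remains the practical choice. We have neglected
photoholes and nuclear polarization, and have included spin-dependent
scattering only through $\hat\Gamma$ and $\Lambda$. We have also taken
$m$ and $g$ to be independent of energy. Their relative variation over
the range $\varepsilon_*$ should give errors of the same order, which
matters in wells with $g$ close to zero.

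In summary, a magnetic field gradient shifts the phase of the Larmor
photocurrent by an angle that is fixed by the spin-orbit coupling and
is independent of spin-conserving scattering. Two such angles give the
Rashba and Dresselhaus coefficients in absolute units. In the diffusive
regime the initial slopes of the same traces give them for any spin
relaxation rates. Photocurrent measurements, which so far have yielded
the ratio $\alpha/\beta$, can thus determine the spin-splittings
themselves.

\begin{thebibliography}{99}

\bibitem{Datta} S.~Datta and B.~Das, Appl. Phys. Lett. \textbf{56}, 665
(1990).

\bibitem{Rashba} Yu.A.~Bychkov and E.I.~Rashba, JETP Lett. \textbf{39},
78 (1984).

\bibitem{DK} M.I.~D'yakonov and V.Yu.~Kachorovskii, Sov. Phys. Semicond.
\textbf{20}, 110 (1986).

\bibitem{PSH} J.~Schliemann, J.C.~Egues, and D.~Loss, Phys. Rev. Lett.
\textbf{90}, 146801 (2003); B.A.~Bernevig, J.~Orenstein, and
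S.-C.~Zhang, \textit{ibid.} \textbf{97}, 236601 (2006).

\bibitem{Ganichev} S.D.~Ganichev \textit{et al.}, Phys. Rev. Lett.
\textbf{92}, 256601 (2004).

\bibitem{Giglberger} S.~Giglberger \textit{et al.}, Phys. Rev. B
\textbf{75}, 035327 (2007).

\bibitem{Review} S.D.~Ganichev and L.E.~Golub, Phys. Status Solidi B
\textbf{251}, 1801 (2014).

\bibitem{WL} W.~Knap \textit{et al.}, Phys. Rev. B \textbf{53}, 3912
(1996); P.J.~Weigele \textit{et al.}, \textit{ibid.} \textbf{101},
035414 (2020).

\bibitem{Raman} B.~Jusserand \textit{et al.}, Phys. Rev. B \textbf{51},
4707 (1995).

\bibitem{Meier} L.~Meier \textit{et al.}, Nature Phys. \textbf{3}, 650
(2007).

\bibitem{Helix} J.D.~Koralek \textit{et al.}, Nature \textbf{458}, 610
(2009); M.P.~Walser \textit{et al.}, Nature Phys. \textbf{8}, 757
(2012).

\bibitem{Stepanov} I.~Stepanov, M.~Ersfeld, A.V.~Poshakinskiy, M.~Lepsa,
E.L.~Ivchenko, S.A.~Tarasenko, and B.~Beschoten, arXiv:1612.06190 and
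arXiv:2510.12187; S.A.~Tarasenko \textit{et al.}, Pis'ma Zh. Eksp. Teor.
Fiz. \textbf{108}, 348 (2018).

\bibitem{Diffusion} A.A.~Burkov, A.S.~N\'u\~nez, and A.H.~MacDonald,
Phys. Rev. B \textbf{70}, 155308 (2004); T.D.~Stanescu and V.~Galitski,
\textit{ibid.} \textbf{75}, 125307 (2007).

\bibitem{ILP} E.L.~Ivchenko, Yu.B.~Lyanda-Geller, and G.E.~Pikus, JETP
Lett. \textbf{50}, 175 (1989); Sov. Phys. JETP \textbf{71}, 550 (1990).

\bibitem{SG} J.~Fabian and S.~Das~Sarma, Phys. Rev. B \textbf{66},
024436 (2002); N.J.~Harmon, E.Z.~Kurth, D.~Coleman, and L.~Flanigan,
arXiv:2307.16838.

\bibitem{AF} I.L.~Aleiner and V.I.~Fal'ko, Phys. Rev. Lett. \textbf{87},
256801 (2001).

\bibitem{SU2} I.V.~Tokatly, Phys. Rev. Lett. \textbf{101}, 106601
(2008); C.~Gorini, P.~Schwab, R.~Raimondi, and A.L.~Shelankov, Phys.
Rev. B \textbf{82}, 195316 (2010).

\bibitem{Kim} K.-W.~Kim, H.-W.~Lee, K.-J.~Lee, and M.D.~Stiles, Phys.
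Rev. Lett. \textbf{111}, 216601 (2013).

\bibitem{Huang} P.~Huang and X.~Hu, arXiv:2008.04671.

\bibitem{Quad} T.~Eichner \textit{et al.}, Phys. Rev. ST Accel. Beams
\textbf{10}, 082401 (2007).

\bibitem{Mott} M.~Cutler and N.F.~Mott, Phys. Rev. \textbf{181}, 1336
(1969).

\bibitem{Altmann} P.~Altmann \textit{et al.}, Phys. Rev. Lett.
\textbf{116}, 196802 (2016).

\end{thebibliography}

\end{document}
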